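\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fx}{F^{\ast}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{pf}{\noindent{\sl Proof:}}{\hfill$\square$\medskip}

\begin{document}

\title[Groups of type $E_8$ in virtual dimension two]{Groups of type $E_8$ over fields of virtual cohomological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a real field of virtual cohomological dimension at most $2$. We
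show that the isotropic groups of type $E_8$ over $F$ are in bijection with
the clopen sets of orderings of $F$, and we determine their Tits indices.
Relative rank one never occurs. It follows that the Kneser--Tits problem has
a positive answer in type $E_8$ over $F$.

We also prove a Hasse principle for isotropy. Over the function field of a
real surface, for example, a group of type $E_8$ is isotropic if and only if
it is isotropic over every real closure. The corresponding statement for
quadratic forms is false.
\end{abstract}

\maketitle

Over a number field, a group of type $E_8$ is determined by its real forms,
and its Tits index can be read off from them. Scheiderer \cite{Sch} proved
Hasse principles of this kind over fields of virtual cohomological dimension
$1$. In virtual dimension $2$ there is a Hasse principle for torsors under
simply connected classical groups \cite{BP98} and under quasi-split groups of
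types $D_4$, $E_6$ and $E_7$ \cite{Ch03}. Isotropy, however, is no longer
governed by the orderings. Over $\R(x,y)$, every multiple of the quadratic form
$\qf{1,x,y,-xy}$ is anisotropic, although it is indefinite at each ordering.
So the real forms place no evident restriction on the Tits indices that
can occur.

This matters for the Kneser--Tits problem, which asks whether the rational
points of an isotropic, simply connected, simple group are generated by
unipotent elements. The answer is yes over global fields \cite{Gi09}, and
fields of cohomological dimension at most $2$ have recently been treated by
\v{C}esnavi\v{c}ius \cite{Ces}. In type $E_8$ the difficult groups are those of
relative rank one, with anisotropic kernel of type $E_7$ or $D_7$. They exist
over suitable fields \cite{Ti90}, although a kernel of type $E_7$ never arises
from the Tits construction \cite{GHZ}.

Let $F$ be a real field of virtual cohomological dimension at most $2$. In
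Section \ref{classsec} we classify the isotropic groups of type $E_8$ over
$F$. Such a group is determined by the set $Z$ of orderings at which it is
not split, and every clopen set $Z$ occurs. The relative rank is $8$, $4$ or
$2$, according as $Z$ is empty, is nonempty and defined by two strict
inequalities, or is neither. In Section \ref{appsec} we deduce that the
Kneser--Tits problem has a positive answer for these groups, and that the
automorphism group of every nondegenerate Freudenthal triple system over $F$
is isotropic.

The classification rests on a result of Section \ref{isosec}: a group of type
$E_8$ which is split by $F(\sqrt{-1})$ is isotropic if and only if it is
isotropic over all real closures. Serre's Conjecture II predicts that the
splitting hypothesis always holds. We do not prove that conjecture. The
hypothesis is known for isotropic groups, so the results of the previous
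paragraph are unconditional. It is also known for all groups of type $E_8$
when $F$ is the function field of a real surface.

The proofs alter the structure constants of a group inside classical subgroups
of maximal rank, one of type $A_8$ and two of type $D_8$. What makes this
possible is that every signature is congruent modulo $8$ to that of a form of
dimension at most $6$ (Section \ref{sigsec}). As a consequence, every hermitian
form of rank at least $7$ over $F(\sqrt{-1})$ has a diagonalization with two
equal entries (Section \ref{repsec}).

\subsection*{Notations and conventions}
Throughout, $F$ is a real field, $K := F(i)$ with $i^2=-1$, and $K$ has
cohomological dimension at most $2$. In particular, every $3$-fold Pfister form
over $K$ is hyperbolic. We write $N\subseteq\Fx$ for the group of norms from
$K$.

The space of orderings of $F$ is denoted by $X$, and $F_P$ is the real closure
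at $P\in X$. A subset of $X$ is {\em basic} if it has the form
$\{P \mid u>_P0,\ v>_P0\}$ for some $u,v\in\Fx$. The signature of a quadratic
form $\varphi$ is a continuous function $\sign\varphi\colon X\to\Z$. For
$a=(a_1,\ldots,a_n)\in(\Fx)^n$, we write $\sign a$ for the signature of
$\qf{a_1,\ldots,a_n}$. Standard facts on quadratic forms can be found in
\cite{Lam}.

Tits indices are named as in \cite{Ti66}, and simple roots are numbered as in
Bourbaki. Over a real-closed field there are three groups of type $E_8$. They
have relative ranks $0$, $4$ and $8$, and their maximal compact subgroups have
dimensions $248$, $136$ and $120$ respectively.

\section{Background on structure constants} \label{backsec}

We recall the description of groups split by a quadratic extension, which is due
to Weisfeiler \cite{We} and Chernousov \cite{Ch10}.

Let $\Phi$ be an irreducible simply laced root system with root lattice
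$\Lambda$, normalized so that $(\alpha,\alpha)=2$ for every root. Let $H$ be a
simply connected $F$-group of type $\Phi$. A maximal $F$-torus $T$ of $H$ is
{\em admissible} if it is split by $K$ and the conjugation of $K/F$ acts as $-1$
on its characters. If $H_K$ is split and $H$ is of type $E_7$ or $E_8$, such a
torus exists. Indeed, a generic Borel subgroup $B$ of $H_K$ is opposite to its
conjugate $\overline{B}$, and $B\cap\overline{B}$ descends to an admissible
torus.

Given an admissible $T$, choose a Chevalley basis of the Lie algebra of $H_K$,
with root vectors $X_\alpha$, such that $X_\alpha\mapsto -X_{-\alpha}$ defines an
automorphism. The conjugation $\tau$ then has the form
\[
\tau(X_\alpha)=-c(\alpha)X_{-\alpha}
\]
for a homomorphism $c\colon\Lambda\to K^\ast$, and the equation $\tau^2=1$ says
that $c$ takes values in $\Fx$. Conversely, each homomorphism $\Lambda\to\Fx$
defines a pair $(H,T)$. Rescaling the basis multiplies $c$ by an arbitrary
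homomorphism $\Lambda\to N$.

We therefore regard $c$ as a homomorphism $\Lambda\to\Fx/N$ and write $H(c)$ for
the corresponding group. The subgroup belonging to the roots $\pm\alpha$ is
$\SU(\qf{1,c(\alpha)})$. It is split over $F$ if $c(\alpha)=-1$, and it is split
over $F_P$ precisely when $c(\alpha)<_P0$. In the latter case we call $\alpha$
{\em noncompact} at $P$. A maximal compact subgroup of $H(c)$ over $F_P$ has
dimension equal to the rank of $\Phi$ plus the number of compact roots.

Identify $\Lambda$ with the cocharacter lattice of $T$. The $1$-cocycles of
$K/F$ with values in $T(K)=\Lambda\otimes K^\ast$ are the elements
$x\in\Lambda\otimes\Fx$. Twisting $H(c)$ by $x$ gives $H(cx)$, where
\[
(cx)(\lambda):=c(\lambda)\prod_j u_j^{(\lambda,\mu_j)}
\qquad\text{for } x=\sum_j\mu_j\otimes u_j.
\]
Taking signs at $P$ sends $x$ to an element $x_P\in\Lambda/2\Lambda$, which is its
class in $H^1(F_P,T)$.

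We will use the theorem of Bayer-Fluckiger and Parimala \cite{BP98}: if $H$ is a
simply connected group of classical type over $F$, then the map
\[
H^1(F,H)\longrightarrow\prod_{P\in X}H^1(F_P,H)
\]
is injective.

\begin{lem} \label{twistlem}
Suppose that $\Phi$ is of type $A$ or $D$, and let $x\in\Lambda\otimes\Fx$.
Suppose that for each $P\in X$, the element $x_P$ is the class of a sum of
pairwise orthogonal roots which are noncompact at $P$. Then $x$ is trivial in
$H^1(F,H(c))$.
\end{lem}

\begin{pf}
Let $\alpha_1,\ldots,\alpha_m$ be the given roots at $P$. Their subgroups commute
and are split over $F_P$, so they define a homomorphism $\SL_2^m\to H(c)$ over
$F_P$. The cocycle $\sum\alpha_j\otimes(-1)$ is cohomologous to $x$ and comes
from $\SL_2^m$. Hence $x$ is trivial over $F_P$. The group $H(c)$ is classical,
since it is split by $K$ and so is not trialitarian. Now apply \cite{BP98}.
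\end{pf}

We will usually apply this to a subsystem $\Psi$ of type $A$ or $D$ in a larger
root system. The group $H(c|_\Psi)$ maps to $H(c)$, compatibly with the tori. So
if $x\in\Z\Psi\otimes\Fx$ satisfies the hypothesis of the lemma with respect to
$\Psi$, then $H(cx)\cong H(c)$.

In the next two examples, $e_1,\ldots,e_n$ is an orthonormal basis and
$a,a'\in(\Fx)^n$ satisfy $\prod a_k=\prod a'_k$. Then
\[
x(a,a'):=\sum_k e_k\otimes (a'_k/a_k)
\]
belongs to $\Lambda_A\otimes\Fx$, where $\Lambda_A$ is spanned by the vectors
$e_j-e_k$. Fix $P\in X$. Let $S_+$ (respectively $S_-$) be the set of indices $k$
such that $a_k$ and $a'_k$ have opposite signs and $a_k$ is positive
(respectively negative). However we divide $S_+\cup S_-$ into pairs $\{j,k\}$,
the element $x(a,a')_P$ is the class of the sum of the vectors $e_j-e_k$. This
is because $\Lambda_A/2\Lambda_A$ injects into $(\Z/2)^n$.

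\begin{eg} \label{Aeg}
Let $\Phi=\{e_j-e_k\}$ be of type $A_{n-1}$, with $c(e_j-e_k)=a_ja_k$. If
$\sign a=\sign a'$, then Lemma \ref{twistlem} applies to $x(a,a')$. Indeed,
$|S_+|=|S_-|$, and we may pair each element of $S_+$ with one of $S_-$. The
resulting roots are orthogonal and noncompact.
\end{eg}

\begin{eg} \label{Deg}
Let $\Phi=\{\pm e_j\pm e_k\}$ be of type $D_n$, with
\[
c(e_j-e_k)=a_ja_k \quad\text{and}\quad c(e_j+e_k)=-a_ja_k.
\]
Then Lemma \ref{twistlem} applies to $x(a,a')$ as soon as
\[
\sign a\equiv\sign a' \pmod 8.
\]
To see this, note that $|S_+|\equiv|S_-|\pmod 4$. Form as many pairs as possible
with one element in $S_+$ and one in $S_-$, and take the root $e_j-e_k$ for each
of them. Divide the remaining indices into pairs, and take the root $e_j+e_k$
for each of those. All the chosen roots are orthogonal and noncompact.

There is an even number of pairs of the second kind. So the sum of the chosen
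roots differs from $\sum(e_j-e_k)$ by twice a sum of an even number of the
$e_k$. This difference lies in $2\Lambda$, as required.
\end{eg}

\section{Signatures} \label{sigsec}

The two lemmas of this section are standard facts about fields of stability
index at most $2$, see \cite{Br}.

\begin{lem} \label{fourlem}
Every continuous function $X\to4\Z$ is the signature of a quadratic form.
\end{lem}

\begin{pf}
A $3$-fold Pfister form over $F$ is hyperbolic over $K$, so it can be written as
$\qf{1,1}\otimes\qf{1,u}\otimes\qf{1,v}$. Thus a subset of $X$ defined by three
strict inequalities is basic. By induction, so is a subset defined by any finite
number of them. The characteristic functions of these subsets generate the group
of continuous functions $X\to\Z$. Four times the characteristic function of a
basic set is the signature of a form $\qf{1,u,v,uv}$.
\end{pf}

A valuation is {\em real} if its residue field is real.

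\begin{lem} \label{vallem}
Let $v$ be a real valuation of $F$, with value group $\Gamma$ and residue field
$k$, and let $r$ be the dimension of $\Gamma/2\Gamma$ over $\Z/2$. Then $r\le2$.
If $r=2$, then $k^\ast=\pm k^{\ast2}$.
\end{lem}

\begin{pf}
The valuation extends to $K$ with value group $\Gamma$ and residue field $k(i)$.
Suppose that $t_1,t_2\in\Fx$ have independent values in $\Gamma/2\Gamma$. The form
$\qf{1,-t_1}\otimes\qf{1,-t_2}\otimes\qf{1,-t_3}$ is anisotropic over $K$ if the
value of $t_3$ is independent of these two. The same holds if $t_3$ is a unit
whose residue is not a square in $k(i)$. Since there are no anisotropic $3$-fold
Pfister forms over $K$, both assertions follow.
\end{pf}

A form is {\em strongly anisotropic} if all of its multiples are anisotropic.
Given a real valuation, choose elements of $\Fx$ whose values form a basis of
$\Gamma/2\Gamma$. A form $\psi$ then has residue forms $\psi_\gamma$ over $k$,
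indexed by $\gamma\in\Gamma/2\Gamma$, whose dimensions add up to $\dim\psi$. By the
Baer--Krull theorem, an ordering $Q$ of $k$ and a character $\chi$ of
$\Gamma/2\Gamma$ determine an ordering $(Q,\chi)$ of $F$, and
\begin{equation} \label{BK}
\sign_{(Q,\chi)}\psi=\sum_\gamma\chi(\gamma)\sign_Q\psi_\gamma.
\end{equation}
We need the Br\"ocker--Prestel principle (\cite{Br}, \cite[\S8]{Pr}), which holds
over every real field. It says that if a strongly anisotropic form is indefinite
at every ordering, then there is a real valuation for which it has at least two
nonzero residue forms and all of its residue forms are strongly anisotropic.

The following bound is of the same kind as Br\"ocker's bounds for the length of a
constructible set \cite[Ch.~IV]{ABR}.

\begin{prop} \label{sixprop}
For every form $\varphi$ over $F$, there is a form $\psi$ of dimension at most $6$
such that $\sign\psi\equiv\sign\varphi\pmod 8$ and $-3\le\sign\psi\le4$.
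\end{prop}

\begin{pf}
Let $f\colon X\to\{-3,\ldots,4\}$ be the function congruent to $\sign\varphi$
modulo $8$. It is a signature by Lemma \ref{fourlem}. Choose $\psi$ of least
dimension with signature $f$. If $\dim\psi$ is even, the values of $f$ lie in
$\{-2,0,2,4\}$. If $\dim\psi$ is odd, they lie in $\{\pm1,\pm3\}$.

The form $\psi$ is strongly anisotropic. Otherwise we could make it isotropic by
multiplying its diagonal entries by nonzero sums of squares, and then remove a
hyperbolic plane. If $\psi$ is definite at some ordering, then $\dim\psi\le4$. So
we may assume that there is a valuation $v$ as in the Br\"ocker--Prestel
principle. In the notation of Lemma \ref{vallem}, $r$ is $1$ or $2$.

Suppose that $r=2$. Then $k$ has a single ordering $Q$, and each nonzero
$\psi_\gamma$ is definite. The Cauchy--Schwarz inequality and (\ref{BK}) give
\[
(\dim\psi)^2\le4\sum_\gamma(\sign_Q\psi_\gamma)^2=\sum_\chi f(Q,\chi)^2,
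\]
where each sum has four terms. In the odd case this gives $\dim\psi\le6$. In the
even case it gives $\dim\psi\le8$, and equality would force $f(Q,\chi)=4$ for all
$\chi$. But then (\ref{BK}) would give $\dim\psi=4$. So again $\dim\psi\le6$.

Suppose that $r=1$. We claim that each of the two residue forms $\psi_0,\psi_1$ is
definite at some ordering of $k$. If $\psi_\gamma$ is not, apply the
Br\"ocker--Prestel principle to it and obtain a real valuation $w$ of $k$. Apply
Lemma \ref{vallem} to the composite of $v$ and $w$. It shows that the value group
of $w$ has order $2$ modulo doubles, and that both residue forms of $\psi_\gamma$
are definite. By (\ref{BK}), $\psi_\gamma$ is definite at one of the two orderings
compatible with $w$. This contradiction proves the claim.

The signatures of $\psi_0$ and $\psi_1$ at an ordering of $k$ are half the sum and
half the difference of two values of $f$. In the even case we get
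$\dim\psi\le4+3$, and hence $\dim\psi\le6$. In the odd case we get
$\dim\psi\le3+3$.
\end{pf}

\section{Repeated entries} \label{repsec}

An anisotropic quadratic form over $F$ has a subform $\qf{b,b}$ exactly when it is
isotropic over $K$. Our hypothesis on $K$ does not bound the dimensions of its
anisotropic forms. For hermitian forms there is a bound nevertheless.

\begin{prop} \label{repprop}
Let $a\in(\Fx)^n$ with $n\ge7$. The hermitian form $h=\qf{a_1,\ldots,a_n}$ over
$K/F$ has a subform $\qf{b,b}$ for some $b\in\Fx$. In particular, there is an
$a''\in(\Fx)^n$ with $\sign a''=\sign a$ and $a''_1=a''_2$.
\end{prop}

\begin{pf}
Apply Proposition \ref{sixprop} to the quadratic form $\qf{a_1,\ldots,a_n}$. The
dimension of the resulting form $\psi$ has the same parity as $n$, so it is at most
$n-2$. Adding hyperbolic planes, we find $a'\in(\Fx)^n$ such that
\[
\sign a'\equiv\sign a\pmod8, \qquad a'_{n-1}=1,\qquad a'_n=-1.
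\]The quotient $\prod a_k/\prod a'_k$ is totally positive. After multiplying $a'_1$
by it, we may assume that $\prod a_k=\prod a'_k$.

Let $D=K\oplus K\mathbf{j}$ be the quaternion algebra $(-1,-1)_F$. Consider the
skew-hermitian form $g=\qf{a_1i,\ldots,a_ni}$ on the right $D$-space $D^n$. The
group $\SO(g)$ is of type $D_n$. It contains the unitary group of $h$, and the
diagonal torus of that group lifts to an admissible torus of $\Spin(g)$.

The subgroup belonging to the root $e_j-e_k$ is $\SU(\qf{a_j,a_k})$. Multiplying the
$k$th basis vector by $\mathbf{j}$ replaces $a_k$ by $-a_k$ and inverts the $k$th
coordinate of the torus. So the subgroup belonging to $e_j+e_k$ is
$\SU(\qf{a_j,-a_k})$. Thus $\Spin(g)$ is the group of Example \ref{Deg}, and
$x(a,a')$ is trivial in $H^1(F,\Spin(g))$. Twisting $g$ by this cocycle gives
$\qf{a'_1i,\ldots,a'_ni}$. The two forms are therefore isometric, and $g$ is
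isotropic.

For $z,w\in K^n$, a direct computation gives
\[
g(z+w\mathbf{j},z+w\mathbf{j})=i\bigl(h(z,z)-h(w,w)\bigr)+2i\,h(z,w)\,\mathbf{j}.
\]
So there are $h$-orthogonal vectors $z$ and $w$, not both zero, with
$h(z,z)=h(w,w)$. If this common value is nonzero, they span the desired subform.
If it is zero, then $h$ is isotropic, so $h\cong\qf{1,-1}\perp\qf{b}\perp h'$ for
some $b\in\Fx$. Since $\qf{1,-1}\cong\qf{-b,b}$, we are done in this case too.
\end{pf}

\section{Isotropy} \label{isosec}

From now on, $\Lambda$ is the root lattice of type $E_8$. In the usual coordinates
it is generated by the roots $\pm e_j\pm e_k$, which form a subsystem $\Delta$ of
type $D_8$, together with the root
\[
s:=\tfrac12(e_1+\cdots+e_8).
\]

\begin{defn} \label{Gdef}
Let $a\in(\Fx)^8$ be such that $\prod a_k\in N$. There is a unique homomorphism
$c_a\colon\Lambda\to\Fx/N$ with
\[
c_a(\pm e_j\pm e_k)=a_ja_k \quad\text{and}\quad c_a(s)=-1.
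\]
Indeed, the first formula is the restriction to $\Z\Delta$ of the homomorphism
$e_k\mapsto a_k$, and that homomorphism is trivial on $2s$. We set
$G[a]:=H(c_a)$. This group is isotropic, because the subgroup belonging to $s$
is split.
\end{defn}

\begin{thm} \label{isothm}
For a group $G$ of type $E_8$ over $F$, the following are equivalent.
\begin{enumerate}
\item $G$ is isotropic.
\item $G$ is split by $K$ and is isotropic over $F_P$ for every $P\in X$.
\item $G\cong G[a]$ for some $a\in(\Fx)^8$ with $\prod a_k=1$.
\end{enumerate}
\end{thm}

\begin{pf}
We have just seen that (3) implies (1).

Assume (1). The class of $G_K$ comes from $H^1(K,M)$ for a proper Levi subgroup
$M$ of the split group. The derived group $M'$ is split and simply connected, with
factors of types $A$, $D$, $E_6$ or $E_7$. Serre's Conjecture II is known for such
groups (\cite{BP95}, \cite{Gi01}, \cite{Ch03}), so $H^1(K,M')=1$. Since $M/M'$ is a
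split torus, $H^1(K,M)=1$. Thus (2) holds.

Assume (2), and write $G=H(c)$. We modify $c$ in two steps.

\smallskip
{\em Step 1.} Choose a subsystem $\{f_j-f_k\mid 1\le j\ne k\le9\}$ of type $A_8$,
and choose $b\in(\Fx)^9$ such that $c(f_j-f_k)=b_jb_k$. Apply Proposition
\ref{repprop} first to $b$, and then to the last seven entries of the result. We
obtain $b'\in(\Fx)^9$ with
\[
\sign b'=\sign b,\qquad b'_1=b'_2,\qquad b'_3=b'_4.
\]
After multiplying $b'_9$ by a totally positive element, we have
$\prod b'_k=\prod b_k$. By Example \ref{Aeg}, we may replace $c$ with $c\,x(b,b')$
without changing $G$.

Now $c$ is trivial on the orthogonal roots $f_1-f_2$ and $f_3-f_4$. It is therefore
trivial on their sum $\lambda$, which satisfies $(\lambda,\lambda)=4$. The Weyl
group is transitive on the vectors of this length in $\Lambda$. So we may choose
the coordinates in such a way that
\[
c(2e_1)=1.
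\]

\smallskip
{\em Step 2.} Put $a_1=1$, and for $k>1$ let $a_k\in\Fx$ represent $c(e_k-e_1)$.
Since $c(2e_1)=1$, we have
\[
c(\pm e_j\pm e_k)=a_ja_k \quad\text{and}\quad \prod a_k=c(2s)=1
\qquad\text{in }\Fx/N.
\]
Let $u\in\Fx$ represent $-c(s)$, and set
\[
x:=2e_1\otimes u\in\Z\Delta\otimes\Fx.
\]
The vector $2e_1$ has even inner product with each root in $\Delta$, and
$(2e_1,s)=1$. Hence $cx=c_a$.

We check that Lemma \ref{twistlem} applies to $x$ and $\Delta$. If $u>_P0$, then
$x_P=0$ and there is nothing to do. Suppose that $u<_P0$, so that $c(s)>_P0$. If
all the $a_k$ were positive at $P$, every root would be compact and $G$ would be
anisotropic over $F_P$. So $a_k<_P0$ for some $k>1$. The roots $e_1-e_k$ and
$e_1+e_k$ are then orthogonal and noncompact, and their sum is $2e_1$.

It follows that $G\cong G[a]$. Multiplying $a_8$ by a norm does not change $c_a$,
so we can arrange that $\prod a_k=1$. This proves (3).
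\end{pf}

\section{The classification} \label{classsec}

For a semisimple $F$-group $G$, let $Z(G)$ be the set of $P\in X$ such that $G$ is
not split over $F_P$.

\begin{lem} \label{reallem}
Let $a\in(\Fx)^8$ with $\prod a_k=1$. Then $\sign a$ is congruent modulo $8$ to $4$
on $Z(G[a])$ and to $0$ elsewhere.
\end{lem}

\begin{pf}
Let $m$ be the number of entries of $a$ which are negative at $P$. It is even. The
number of compact roots in $\Delta$ is
\[
4\tbinom{m}{2}+4\tbinom{8-m}{2}.
\]
The other $128$ roots are the vectors $s-\sum_{k\in I}e_k$ with $|I|$ even, and
$c_a$ takes the value $-\prod_{k\in I}a_k$ on them. None of these is compact if $m$
is $0$ or $8$, and exactly half are compact otherwise.

So there are $112$ compact roots for $m=0,4,8$, and $128$ for $m=2,6$. A maximal
compact subgroup has dimension $120$ in the first case and $136$ in the second.
Since $\sign_Pa=8-2m$, the lemma follows.
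\end{pf}

\begin{thm} \label{classthm}
The map $G\mapsto Z(G)$ is a bijection from the set of isomorphism classes of
isotropic groups of type $E_8$ over $F$ to the set of clopen subsets of $X$. The
Tits index of $G$ is given by the following table.
\[
\begin{array}{l|ccc}
Z(G) & \text{index} & \text{circled vertices} & \text{kernel} \\ \hline
\text{empty} & E_{8,8}^{0} & \text{all} & \text{trivial} \\
\text{basic and nonempty} & E_{8,4}^{28} & 1,6,7,8 & D_4 \\
\text{not basic} & E_{8,2}^{66} & 1,8 & D_6
\end{array}
\]
In particular, no group of type $E_8$ over $F$ has relative rank one.
\end{thm}

\begin{pf}
By Theorem \ref{isothm}, we need only consider the groups $G[a]$ with
$\prod a_k=1$. Lemma \ref{reallem} shows that $Z(G[a])$ is clopen.

\smallskip
{\em Injectivity.} Suppose that $Z(G[a])=Z(G[a'])$. By Lemma \ref{reallem},
$\sign a\equiv\sign a'\pmod8$. The cocycle $x=x(a,a')$ involves only the roots
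$e_j-e_k$, which are orthogonal to $s$. Therefore $c_ax=c_{a'}$.

Let $\Delta'$ be the image of $\Delta$ under the reflection in $s$. It consists of
the roots $\pm e'_j\pm e'_k$, where $e'_k=e_k-\frac12s$. We have
\[
e'_j-e'_k=e_j-e_k \quad\text{and}\quad e'_j+e'_k=e_j+e_k-s,
\]
so that
\[
c_a(e'_j-e'_k)=a_ja_k \quad\text{and}\quad c_a(e'_j+e'_k)=-a_ja_k.
\]
Thus $\Delta'$ and $x$ are as in Example \ref{Deg}, and $G[a]\cong G[a']$.

\smallskip
{\em Surjectivity.} Let $Z$ be clopen, and let $f$ be the function equal to $4$ on
$Z$ and to $0$ elsewhere. By Lemma \ref{fourlem} and Proposition \ref{sixprop}, $f$
is the signature of a form of even dimension at most $6$. Add hyperbolic planes to
get a form $\psi=\qf{a_1,\ldots,a_6}$ with signature $f$. Its determinant is totally
negative. Multiplying $a_1$ by a totally positive element, we may assume that
$a_1\cdots a_6=-1$. By Lemma \ref{reallem}, the group
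\[
G:=G[a_1,\ldots,a_6,1,-1]
\]
has $Z(G)=Z$.

\smallskip
{\em The index.} In this group, the subgroups belonging to $e_7-e_8$ and $e_7+e_8$
are commuting copies of the split group $\SL_2$. Let $S$ be a split torus of rank
$2$ in their product. The derived group of the centralizer of $S$ is the subgroup
of type $D_6$ with roots $\pm e_j\pm e_k$ for $j,k\le6$.

Put $q:=\qf{1,1}\otimes\psi$. The preimage of $\SO(\qf{1,1})^6$ is an admissible
torus of $\Spin(q)$, and its structure constants are $c(\pm e_j\pm e_k)=a_ja_k$. So
the subgroup of type $D_6$ is isogenous to $\Spin(q)$. The relative rank of $G$ is
therefore $2$ plus the Witt index of $q$.

The form $q$ has dimension $12$ and lies in $I^3F$. By the theorems of
Arason--Pfister and Pfister, its anisotropic part has dimension $0$, $8$ or $12$,
and in dimension $8$ it is similar to a $3$-fold Pfister form. These three cases
give the three indices in the table.

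The set $Z$ is the support of $\sign q$. If $q$ is isotropic, then $Z$ is the
support of the signature of a $3$-fold Pfister form, which is basic by the proof
of Lemma \ref{fourlem}. Conversely, if $Z$ is defined by $u>0$ and $v>0$, we may
take $\psi\cong\qf{1,u,v,uv,1,-1}$, and then $q$ is isotropic. Finally, $Z$ is empty
if $q$ is hyperbolic, and for empty $Z$ we may take $\psi$ hyperbolic.
\end{pf}

\begin{eg} \label{faneg}
Let $F=\R(x,y)$, and let $Z$ be the set of orderings at which $x>0$ or $y>0$. It
contains exactly three of the four orderings induced by $\R((x))((y))$. An element
which is positive at three of these orderings is positive at the fourth, so $Z$ is
not basic. The corresponding group has relative rank $2$ over $F$, although its
relative rank is at least $4$ over every real closure.
\end{eg}

\section{Applications} \label{appsec}

\subsection*{The Kneser--Tits problem}
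Let $G(F)^+$ be the subgroup of $G(F)$ generated by the $F$-points of the unipotent
radicals of the parabolic $F$-subgroups of $G$.

\begin{thm} \label{KTthm}
If $G$ is an isotropic group of type $E_8$ over $F$, then $G(F)=G(F)^+$. In
particular, the abstract group $G(F)$ is simple.
\end{thm}

\begin{pf}
For each of the three indices in Theorem \ref{classthm}, the equality holds over
every field. The split case is classical, and the index $E_{8,2}^{66}$ is the main
theorem of \cite{PTW}. For $E_{8,4}^{28}$, the theorem of Prasad and Raghunathan
\cite{PR} reduces the question to the isotropic simple subgroups belonging to the
simple relative roots. These are copies of $\SL_2$ and spin groups of isotropic
$10$-dimensional quadratic forms, for which the equality is classical; see
\cite{Gi09}. Since $G$ has trivial center, $G(F)^+$ is simple by \cite{Ti64}.
\end{pf}

\subsection*{Triple systems}
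A simply connected group of type $E_7$ has trivial Tits algebras exactly when it is
a twist of the split simply connected group by a torsor under that group. These
are the automorphism groups of the nondegenerate $56$-dimensional Freudenthal
triple systems; see \cite{Gar}.

\begin{thm} \label{ftsthm}
The map $H\mapsto Z(H)$ is a bijection from the set of isomorphism classes of simply
connected groups of type $E_7$ over $F$ with trivial Tits algebras to the set of
clopen subsets of $X$. The relative rank of $H$ is $7$ if $Z(H)$ is empty, $3$ if it
is basic and nonempty, and $1$ otherwise.

In particular, all of these groups are isotropic, and the quartic form of every
nondegenerate Freudenthal triple system over $F$ has a nontrivial zero.
\end{thm}

\begin{pf}
The split simply connected group of type $E_7$ is the derived group $M'$ of the Levi
subgroup $M$ of the split $E_8$ belonging to the vertex $8$. If $H$ is the twist of
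$M'$ by a class in $H^1(F,M')$, the same class defines an isotropic group $G$ of type
$E_8$. Over every extension of $F$, the relative rank of $G$ is one more than that
of $H$. So $Z(G)=Z(H)$.

The group $G$ determines $H$, because parabolic $F$-subgroups of a given type are
conjugate under $G(F)$, and so are their Levi subgroups. Every isotropic $G$ arises
in this way, because the vertex $8$ is circled in its index and
$H^1(F,M')\to H^1(F,M)$ is surjective. Theorem \ref{classthm} now gives the
statements about $H$. Finally, an invariant quartic form vanishes on every
eigenvector of nonzero weight for a split torus of $H$.
\end{pf}

\subsection*{Real surfaces}
For a nonempty set $J$ of vertices, let $Y_J$ be the flag variety of $G$ which has
a rational point exactly when all the vertices in $J$ are circled.

\begin{thm} \label{surfthm}
Let $F$ be a real function field in two variables over a real-closed field, and let
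$G$ be any group of type $E_8$ over $F$.
\begin{enumerate}
\item $G$ is isotropic if and only if it is isotropic over every real closure of
$F$.
\item Suppose that $Y_J(F_P)\ne\emptyset$ for all $P\in X$. If
$J\subseteq\{1,8\}$ or $J\not\subseteq\{1,6,7,8\}$, then $Y_J(F)\ne\emptyset$. For
the remaining sets $J$, we have $Y_J(F)\ne\emptyset$ if and only if $Z(G)$ is basic.
\end{enumerate}
\end{thm}

\begin{pf}
The field $K$ is the function field of a surface over an algebraically closed field.
By the theorem of de Jong, He and Starr \cite{dJHS}, torsors under split simply
connected groups over $K$ are trivial, so $G_K$ is split. Thus (1) follows from
Theorem \ref{isothm}.

In (2), the group $G$ is isotropic by (1). If $J\not\subseteq\{1,6,7,8\}$, then $G$ is
split over every $F_P$, so $Z(G)$ is empty. All the assertions can now be read off
from the table in Theorem \ref{classthm}.
\end{pf}

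Example \ref{faneg} shows that over $\R(x,y)$ the Hasse principle does fail for each
of the remaining sets $J$.

\end{document}
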